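\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\sm}{\setminus}
\newcommand{\ind}{\mathbf 1}
\newcommand{\prob}[1]{\mathbb P\left[#1\right]}
\newcommand{\cut}[1]{\|#1\|_\square}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\step}[2]{\par\medskip\noindent\emph{Step #1. #2}\par\smallskip}

\title[The blow-up lemma for approximate decompositions]{A martingale proof of the blow-up lemma\\ for approximate decompositions}
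\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The blow-up lemma for approximate decompositions of Kim, K\"uhn, Osthus and Tyomkyn packs bounded degree spanning graphs almost perfectly into a system of super-regular pairs. Ehard and Joos shortened its proof and strengthened it, allowing pre-embedded vertices and making the packing quasirandom with respect to set and vertex testers.

We give a simpler proof of the theorem of Ehard and Joos. The graphs are embedded one at a time. After each embedding, the weight of every unused host edge is divided by the probability that it stayed unused. The weighted host graph is then a martingale, and so it stays regular. We need no hypergraph matchings, no reserved edges, no completion step, and not even the ordinary blow-up lemma. The only results we quote are Hall's theorem and the inequalities of Azuma and Hoeffding.
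\end{abstract}

\maketitle

\section{Introduction}

When can the edges of a large graph be divided into copies of prescribed smaller graphs? For pieces of fixed size this is the subject of design theory, whose landmarks include the theorems of Wilson~\cite{Wilson} and Keevash~\cite{Keevash}. For pieces as large as the host graph, the guiding questions have been the Oberwolfach problem and the tree packing conjectures of Ringel and of Gy\'arf\'as and Lehel. Progress on these questions usually has two parts: one packs nearly all of the pieces, and one absorbs what remains.

For pieces of bounded degree, Kim, K\"uhn, Osthus and Tyomkyn~\cite{KKOT} provided a general tool for the first part by extending the blow-up lemma of Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS} to packings. Their theorem underlies the proof of both tree packing conjectures for bounded degree trees~\cite{JKKO} and, through~\cite{CKKO}, the solution of the Oberwolfach problem~\cite{GJKKO}, in each case for large orders. Ehard and Joos~\cite{EJ} found a much shorter proof of a stronger theorem, and later treated hypergraphs~\cite{EJ2}. The proof in~\cite{EJ}, which is the simplest one we know of, builds on a theorem on pseudorandom hypergraph matchings~\cite{EGJ} and on the ordinary blow-up lemma. The purpose of this paper is to prove the main theorem of~\cite{EJ} by a simpler argument that uses neither.

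\subsection{The blow-up lemma for approximate decompositions}

We regard the members of a collection $\cH$ of graphs as vertex-disjoint. A \emph{packing} of $\cH$ into $G$ is a map $\phi\colon\bigcup_{H\in\cH}V(H)\to V(G)$ that embeds each $H\in\cH$ into $G$ so that the resulting copies are pairwise edge-disjoint. A \emph{blow-up instance} $(\cH,G,R,\cX,\cV)$ consists of $\cH$, $G$ and
\begin{itemize}
\item a graph $R$ on $[r]$ and a partition $\cV=(V_i)_{i\in[r]}$ of $V(G)$ into \emph{clusters};
\item a family $\cX$ of partitions $(X_i^H)_{i\in[r]}$ of $V(H)$, one for each $H\in\cH$, such that $|X_i^H|=|V_i|$ and every edge of $H$ joins $X_i^H$ to $X_j^H$ for some $ij\in E(R)$.
\end{itemize}
A bipartite graph with parts $A,B$ is \emph{$(\eps,d)$-super-regular} if $e(S,T)=(d\pm\eps)|S||T|$ whenever $S\subseteq A$, $T\subseteq B$, $|S|\ge\eps|A|$ and $|T|\ge\eps|B|$, and every vertex is adjacent to a $(d\pm\eps)$-fraction of the opposite part. The instance is \emph{$(\eps,d)$-super-regular} if $G[V_i,V_j]$ is so for every $ij\in E(R)$. It is \emph{$\Delta$-bounded} if $R$ and all $H\in\cH$ have maximum degree at most $\Delta$.

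\begin{theorem}[Kim, K\"uhn, Osthus and Tyomkyn~\cite{KKOT}]\label{thm:KKOT}
Given $\alpha\in(0,1]$ and $r\ge2$, there are $\eps=\eps(\alpha)>0$ and $n_0=n_0(\alpha,r)$ with the following property. Let $n\ge n_0$ and $d\ge\alpha$. Consider an $(\eps,d)$-super-regular, $\alpha^{-1}$-bounded blow-up instance with clusters of size $n$, with $|\cH|\le\alpha^{-1}n$, and with $\sum_{H\in\cH}e_H(X_i^H,X_j^H)\le(1-\alpha)dn^2$ for all $ij\in E(R)$. Then $\cH$ has a packing into $G$ that maps every $X_i^H$ onto $V_i$.
\end{theorem}

\subsection{Main result}

Ehard and Joos added two features to Theorem~\ref{thm:KKOT}. The first is that some vertices may be embedded in advance. In an \emph{extended blow-up instance} $(\cH,G,R,\cX,\cV,\phi_0)$, the graph $G$ has a further class $V_0$, each $H\in\cH$ has a further class $X_0^H$ which is an independent set, and $\phi_0$ maps each $X_0^H$ injectively into $V_0$. Deleting these classes must leave a blow-up instance. Super-regularity and boundedness are defined as before, with the degree bound applying to all of $H$. The instance is \emph{$(\eps,\alpha)$-linked} if, for all $H\in\cH$ and $i\in[r]$,
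\begin{enumerate}[label=\rm(L\arabic*)]
\item\label{L1} no more than $\eps|X_i^H|$ vertices of $X_i^H$ have neighbours in $X_0^H$;
\item\label{L2} for each $x\in X_i^H$, at least $\alpha|V_i|$ vertices of $V_i$ are adjacent in $G$ to all of $\phi_0(N_H(x)\cap X_0^H)$;
\item\label{L3} $|\phi_0^{-1}(v)|\le\eps|\cH|$ for each $v\in V_0$.
\end{enumerate}

The second feature is that the packing passes certain tests of randomness. An \emph{$\ell$-set tester} is a tuple $(W,Y_1,\dots,Y_k)$ with $k\le\ell$, where $W\subseteq V_i$ for some $i\in[r]$ and the sets $Y_j\subseteq X_i^{H_j}$ belong to distinct graphs $H_1,\dots,H_k\in\cH$. An \emph{$\ell$-vertex tester} is a pair $(v,\omega)$ with $v\in V_i$ and $\omega\colon\bigcup_{H\in\cH}X_i^H\to[0,\ell]$ for some $i\in[r]$. We write $\omega(X):=\sum_{x\in X}\omega(x)$.

\begin{theorem}[Ehard and Joos~{\cite[Theorem~1.2]{EJ}}]\label{thm:main}
Given $\alpha\in(0,1]$ and $r\ge2$, there are $\eps=\eps(\alpha)>0$ and $n_0=n_0(\alpha,r)$ with the following property. Let $n\ge n_0$ and $d\ge\alpha$. Let $(\cH,G,R,\cX,\cV,\phi_0)$ be an $(\eps,d)$-super-regular, $\alpha^{-1}$-bounded and $(\eps,\alpha)$-linked extended blow-up instance with $|V_i|=(1\pm\eps)n$ for all $i\in[r]$, with $|\cH|\le\alpha^{-1}n$, and with
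\[
\sum_{H\in\cH}e_H(X_i^H,X_j^H)\le(1-\alpha)dn^2\qquad\text{for all }ij\in E(R).
\]
Let $\cW_{set}$ be a set of at most $n^{\log n}$ $\alpha^{-1}$-set testers, and let $\cW_{ver}$ be a set of at most $n^{\log n}$ $\alpha^{-1}$-vertex testers. Then $\phi_0$ extends to a packing $\phi$ of $\cH$ into $G$ such that
\begin{enumerate}[label=\rm(\roman*)]
\item\label{m1} $\phi(X_i^H)=V_i$ for all $i\in[r]$ and $H\in\cH$;
\item\label{m2} $|W\cap\bigcap_{j\in[k]}\phi(Y_j)|=|W||Y_1|\cdots|Y_k|/n^k\pm\alpha n$ for all $(W,Y_1,\dots,Y_k)\in\cW_{set}$;
\item\label{m3} $\omega(\phi^{-1}(v))=\omega(\bigcup_{H\in\cH}X_i^H)/n\pm\alpha n$ for all $(v,\omega)\in\cW_{ver}$, where $v\in V_i$.
\end{enumerate}
\end{theorem}

This is slightly more general than the statement in~\cite{EJ}, which has two further hypotheses. One is a fourth linking condition: for distinct $v,v'\in V_0$, at most $\eps|V_i|^{1/2}$ vertices of $\bigcup_HX_i^H$ have neighbours in both $\phi_0^{-1}(v)$ and $\phi_0^{-1}(v')$. Our proof does not need it. The other is $|X_0^H|=|V_0|$, under which \ref{m1} automatically holds for $i=0$ as well. Theorem~\ref{thm:KKOT} is the special case with no pre-embedded vertices and no testers.

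\subsection{Applications}

In~\cite{EJ}, Theorem~\ref{thm:main} is used to pack bounded degree graphs into a quasirandom graph and, together with results of Keevash, to decompose typical regular graphs into certain collections of regular spanning graphs. These deductions are unaffected by the change of proof, and we do not repeat them.

\section{Proof sketch}\label{sec:sketch}

Both earlier proofs first find an imperfect packing and then repair it with edges that were set aside. Kim, K\"uhn, Osthus and Tyomkyn merge the given graphs into nearly regular ones, embed these in batches by a `uniform blow-up lemma', and then remove the overlaps within each batch. Ehard and Joos embed almost all of one cluster at a time, for all graphs simultaneously, by a hypergraph matching. They finish each graph with the ordinary blow-up lemma.

The obvious alternative is to embed each graph completely and at random into what is left of $G$, and then move on to the next. Allen, B\"ottcher, Hladk\'y and Piguet~\cite{ABHP} analysed a process of this kind for almost spanning degenerate graphs. In the present setting it is considered in~\cite[Section~2]{KKOT} and set aside as possibly infeasible. The trouble is that a random embedding into an $\eps$-regular host is uniform only up to an error much larger than $\eps$, and this error feeds back into the host over linearly many steps.

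We remove the feedback by giving the host edges weights, initially $g(u,v)=1/d$. Suppose the next random embedding uses $uv$ with probability $q(u,v)$. If $uv$ is used, its weight becomes $0$; if not, its weight is divided by $1-q(u,v)$. Every weight is now exactly a martingale, however far from uniform the embedding may be. One embedding changes the weights at a vertex by $O(1)$ in total, so Azuma's inequality shows that the weighted host stays as regular as it was at the start, up to an error $o(1)$.

This argument needs the weights to stay bounded, and for that a one-sided estimate suffices. Our Uniform Embedding Lemma (Lemma~\ref{lem:uniform}) gives
\[
q(u,v)\le g(u,v)\cdot\frac{e_H(X_i,X_j)+\eta n}{n^2}\qquad\text{for \emph{all} }u\in V_i,\ v\in V_j.
\]
Hence embedding $H$ lowers $1/g(u,v)$ by at most $(e_H(X_i,X_j)+\eta n)/n^2$. Since $1/g(u,v)$ starts at $d$, the edge count in Theorem~\ref{thm:main} is just what keeps it away from $0$. The error $\eta$ costs a few edges but no regularity.

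To prove the lemma we follow R\"odl and Ruci\'nski~\cite{RR}, as do~\cite{KKOT} and~\cite{EJ}: we colour $H^2$, discard bad candidates, and embed one colour class at a time by random perfect matchings. The analysis rests on the single inequality~\eqref{eq:dom}, which says that the embedding is locally dominated by a weighted random homomorphism. It yields the success of the algorithm, the bound on $q$, and the estimates for both kinds of testers.

Several other ingredients are borrowed. The idea of a uniform blow-up lemma is from~\cite{KKOT}. Lemma~\ref{lem:matching} is a weighted form of \cite[Theorem~4.3]{KKOT}, which is due to Joos, and switching is the usual way to prove such statements. Bounds like~\eqref{eq:dom} with a large constant in place of $1+o(1)$ appear in work on spread embeddings~\cite{PSSS,NP}. Dividing weights by survival probabilities is familiar from the nibble method, notably from Johansson's work on colouring~\cite{Johansson}. Kang, Kim and Zhang~\cite{KKZ} recently used it to pack two graphs, keeping a matrix of weights on possible vertex placements quasirandom. What we add is the pointwise bound on $q$, and the observation that together with reweighting of the host edges it makes the one-at-a-time process work.

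\section{Preliminaries}

\subsection{Notation}

We write $a=b\pm c$ for $|a-b|\le c$, and $a\ll b$ if $a$ is sufficiently small in terms of $b$. Throughout, $C\ge2$ is an integer, and $O(z)$ denotes a quantity of absolute value at most $Bz$, where \emph{$B$ depends only on $C$}. In particular, $B$ never depends on $r$. We often apply the results of this section with $C$ replaced by a larger number of size $O(1)$. The average over a finite set $A$ is denoted by $\avg_{a\in A}$, and $\mean f$ is the average of a function $f$ over its domain. The graph $H^2$ joins two vertices of $H$ if their distance is $1$ or $2$.

\subsection{Probabilistic tools and graph regularity}

\begin{theorem}[Azuma~\cite{Azuma}, Hoeffding~\cite{Hoeffding}]\label{thm:conc}
Let $b,\lambda>0$.
\begin{enumerate}[label=\rm(\alph*)]
\item If $\xi_1,\dots,\xi_N$ are martingale differences with $|\xi_h|\le b$, then $|\sum_h\xi_h|\ge\lambda$ has probability at most $2\exp(-\lambda^2/(2Nb^2))$.
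\item If $f\colon A\to[0,b]$ and $U$ is a uniformly random $m$-element subset of $A$, then $|\avg_{a\in U}f(a)-\mean f|\ge\lambda$ has probability at most $2\exp(-2\lambda^2m/b^2)$.
\end{enumerate}
\end{theorem}

The \emph{cut norm} of a matrix $M\colon A\times B\to\mathbb R$ is
\[
\cut M:=\max_{f\colon A\to[0,1],\ f'\colon B\to[0,1]}\Big|\avg_{a\in A,\,b\in B}f(a)M(a,b)f'(b)\Big|.
\]
By bilinearity, the maximum is attained at indicator functions. We call a non-negative matrix $w$ \emph{$\eps$-flat} if every row and every column has average $1\pm\eps$ and $\cut{w-1}\le\eps$. This is a weighted form of super-regularity, scaled to density $1$. It is robust in the following evident sense. Let $w$ be $\eps$-flat with entries in $[0,C]$, and let $\delta\le1/2$. If we delete at most a $\delta$-fraction of the rows and of the columns, or set to zero at most a $\delta$-fraction of the entries in each row and each column, then the result is $O(\eps+\delta)$-flat.

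The next three facts are standard.

\begin{fact}\label{fact:rows}
Let $w$ be $\eps$-flat on $A\times B$ and let $f\colon B\to[0,C]$. Then all but at most $2\sqrt\eps|A|$ elements $a\in A$ satisfy $\avg_{b\in B}w(a,b)f(b)=\mean f\pm C\sqrt\eps$.
\end{fact}

\begin{proof}
Let $S$ be the set of those $a$ for which the average is too large. Testing $w-1$ against $\ind_S$ and $f/C$ gives $\sqrt\eps|S|/|A|\le\eps$. Averages that are too small are treated in the same way.
\end{proof}

\begin{fact}\label{fact:count}
Let $J$ be a graph on at most $C$ vertices. For each vertex $x$, let $f_x\colon U_x\to[0,C]$, and for each edge $xy$, let $w_{xy}\colon U_x\times U_y\to[0,C]$ be $\eps$-flat. Then
\[
\avg_{\psi\in\prod_xU_x}\ \prod_{x\in V(J)}f_x(\psi(x))\prod_{xy\in E(J)}w_{xy}(\psi(x),\psi(y))=\prod_{x\in V(J)}\mean{f_x}\pm O(\eps).
\]
\end{fact}

\begin{proof}
Replace the factors $w_{xy}$ by $1$ one at a time. Once $\psi$ is fixed outside $\{x,y\}$, the product of the other factors is a bounded function of $\psi(x)$ times a bounded function of $\psi(y)$. So each replacement changes the average by $O(\cut{w_{xy}-1})$.
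\end{proof}

\begin{fact}\label{fact:codeg}
Every $M\colon A\times B\to\mathbb R$ satisfies $\cut M^2\le\avg_{b,b'\in B}\big|\avg_{a\in A}M(a,b)M(a,b')\big|$.
\end{fact}

\begin{proof}
By the Cauchy--Schwarz inequality, $\cut M^2\le\avg_a\big(\avg_bM(a,b)f'(b)\big)^2$ for some $f'\colon B\to[0,1]$. Now expand the square.
\end{proof}

\subsection{Random perfect matchings}

\begin{lemma}\label{lem:matching}
Let $1/m\ll\eps\ll1/C$, let $|X|=|V|=m$, and let $w\colon X\times V\to[0,C]$ be $\eps$-flat. Then there is a random bijection $\sigma\colon X\to V$ such that always $w(x,\sigma(x))>0$ for all $x\in X$, and
\[
\prob{\sigma|_S=\psi}\le\prod_{x\in S}(1+O(\eps))\frac{w(x,\psi(x))}{m}
\]
for all $S\subseteq X$ with $|S|\le\eps m$ and all $\psi\colon S\to V$.
\end{lemma}

\begin{proof}
For a map $\tau$ from a subset of $X$ to $V$, let $w(\tau):=\prod_yw(y,\tau(y))$. We first show that some bijection has positive weight. Otherwise, by Hall's theorem, $w$ vanishes on a set $X'\times V'$ with $|X'|+|V'|>m$. Every row and column has at least $m/(2C)$ non-zero entries, so $|X'|,|V'|\ge m/(2C)$. This contradicts $\cut{w-1}\le\eps$. We may therefore choose $\sigma$ with probability proportional to $w(\sigma)$.

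Fix $x\in X$. For $v\in V$, let $Z_v$ be the total weight of the bijections $X\sm\{x\}\to V\sm\{v\}$. For distinct $v,v'\in V$, consider the sum
\[
\Sigma(v,v'):=\sum_{(\tau,a,b,c)}w(\tau)\,w(a,\tau(b))\,w(b,\tau(c))\,w(c,v),
\]
where $\tau\colon X\sm\{x\}\to V\sm\{v\}$ is a bijection, $a,b,c\in X\sm\{x\}$ are distinct, and $\tau(a)=v'$. Fix $\tau$, and hence $a$. Up to $O(m)$, the sum of the last three factors over $b$ and $c$ is $\sum_{b\in X,u\in V}f(b)w(b,u)f'(u)$, where $f(b):=w(a,\tau(b))$, $f'(u):=w(\tau^{-1}(u),v)$ and $f(x):=f'(v):=0$. By flatness, $f$ and $f'$ have average $1\pm O(\eps)$, and this sum is $(1\pm O(\eps))m^2$. Thus $\Sigma(v,v')=(1\pm O(\eps))m^2Z_v$.

Given $(\tau,a,b,c)$, define $\tau'$ by $\tau'(a):=\tau(b)$, $\tau'(b):=\tau(c)$, $\tau'(c):=v$, and $\tau'=\tau$ elsewhere. Then $(\tau',c,b,a)$ indexes a term of $\Sigma(v',v)$ with the same value, and repeating the operation returns $(\tau,a,b,c)$. Hence $\Sigma(v,v')=\Sigma(v',v)$, and so $Z_{v'}=(1\pm O(\eps))Z_v$. It follows that
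\begin{equation}\label{eq:marginal}
\prob{\sigma(x)=v}=\frac{w(x,v)Z_v}{\sum_{v'\in V}w(x,v')Z_{v'}}=(1\pm O(\eps))\frac{w(x,v)}m .
\end{equation}
Conditioned on at most $\eps m$ of its values, the rest of $\sigma$ has a distribution of the same form for the remaining submatrix, which is $O(\eps)$-flat. The lemma follows by applying~\eqref{eq:marginal} to the elements of $S$ in turn.
\end{proof}

\subsection{Refining partitions}

The colour classes of $H^2$ need only be large, and not equal in size, so a greedy colouring will do.

\begin{lemma}\label{lem:colour}
Let $H$ and $R$ have maximum degree at most $C$, where $V(R)=[r]$, and let $K:=C^2+1$. Let $(X_i)_{i\in[r]}$ be a partition of $V(H)$ into sets of size greater than $n/2$ such that every edge of $H$ joins $X_i$ to $X_j$ for some $ij\in E(R)$. Then $H^2$ has a proper colouring $c\colon V(H)\to[K]$ in which each colour appears at least $m:=\lfloor n/(2K^3)\rfloor$ times in each $X_i$.
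\end{lemma}

\begin{proof}
Both $H^2$ and $R^2$ have maximum degree less than $K$. Greedily choose an independent set $I$ of $H^2$ with exactly $Km$ vertices in each $X_i$. This is possible because the vertices of $X_i$ can be blocked only by chosen vertices from at most $K$ classes, so at most $K\cdot Km\cdot K\le n/2$ of them are ever blocked. Use each colour $m$ times on each $I\cap X_i$, and colour the other vertices greedily.
\end{proof}

\section{Uniform embeddings}\label{sec:uniform}

In this section we embed a single graph into a weighted host.

\subsection{Embedding instances}

An \emph{$(\eps,C)$-embedding instance of order $n$} consists of the following.
\begin{enumerate}[label=\rm(E\arabic*)]
\item Graphs $H$ and $R$ of maximum degree at most $C$, where $V(R)=[r]$, and a partition $(X_i)_{i\in[r]}$ of $V(H)$ such that every edge of $H$ joins $X_i$ to $X_j$ for some $ij\in E(R)$.
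\item Disjoint sets $V_1,\dots,V_r$ with $|V_i|=|X_i|=(1\pm\eps)n$, and weights $g(u,v)=g(v,u)\in[0,C]$ for $u\in V_i$, $v\in V_j$, $ij\in E(R)$, such that $g$ is $\eps$-flat on each such $V_i\times V_j$.
\item For each $x\in X_i$, a list $L(x)\subseteq V_i$ with $|L(x)|\ge|V_i|/C$. We call $x$ \emph{restricted} if $L(x)\ne V_i$. Each $X_i$ contains at most $\eps n$ restricted vertices.
\end{enumerate}
An \emph{embedding} is a map $\phi$ that sends each $X_i$ bijectively to $V_i$, with $\phi(x)\in L(x)$ for all $x$ and $g(\phi(x),\phi(y))>0$ for all $xy\in E(H)$. It \emph{uses} the pairs $\phi(x)\phi(y)$ with $xy\in E(H)$.

\subsection{Uniform Embedding Lemma}

\begin{lemma}[Uniform Embedding Lemma]\label{lem:uniform}
Let $1/n\ll\eps\ll\eta,1/C$ and $1/n\ll1/r$. Every $(\eps,C)$-embedding instance of order $n$ has a random embedding $\phi$ such that, for all $i\in[r]$,
\begin{enumerate}[label=\rm(U\arabic*)]
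\item\label{U1} $\prob{\phi\text{ uses }uv}\le g(u,v)\,(e_H(X_i,X_j)+\eta n)/n^2$ for all $j\in N_R(i)$, $u\in V_i$ and $v\in V_j$;
\item\label{U2} $\sum_{x\in X_i}\big|\prob{\phi(x)=v}-1/n\big|\le\eta$ for all $v\in V_i$;
\item\label{U3} for any given $W\subseteq V_i$ and $Y\subseteq X_i$, we have $|W\cap\phi(Y)|=|W||Y|/n\pm\eta n$ with probability at least $1-e^{-\sqrt n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K:=C^2+1$ and choose constants $\eps\ll\eps_0\ll\eps_1\ll\dots\ll\eps_K\ll\eta,1/C$. Call an event \emph{negligible} if its probability is at most $e^{-\gamma n}$, where $\gamma>0$ depends only on the constants of the proof and on $r$. A union of polynomially many negligible events is negligible. We describe a random algorithm that may abort. The required embedding is its output, conditioned on not aborting.

\step{1}{Splitting the clusters}

Fix a colouring $c$ as in Lemma~\ref{lem:colour}, and let $X_{i,t}$ be the set of vertices of colour $t$ in $X_i$. Independently for each $i$, choose a uniformly random partition of $V_i$ into sets $V_{i,t}$ with $|V_{i,t}|=|X_{i,t}|$. For $x\in X_{i,t}$ we write $V_x:=V_{i,t}$; note that $n=O(|V_x|)$. Abort unless
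\[
\avg_{v\in V_{j,t}}g(u,v)=1\pm2\eps\qquad\text{and}\qquad|L(x)\cap V_x|\ge\frac{|V_x|}{2C}
\]
for all $ij\in E(R)$, $u\in V_i$, $t\in[K]$ and $x\in V(H)$. By Theorem~\ref{thm:conc}(b), aborting here is negligible. \emph{In the rest of this step and in Steps 2--4 we condition on partitions that pass this test.} Passing to the parts multiplies cut norms by at most $O(1)$, so $g$ is $O(\eps)$-flat on $V_{i,s}\times V_{j,t}$ whenever $ij\in E(R)$. Let $\ell_x\colon V_x\to[0,2C]$ be the multiple of the indicator function of $L(x)\cap V_x$ with $\mean{\ell_x}=1$. Thus $\ell_x\equiv1$ unless $x$ is restricted.

Next we discard the pairs with an unusual common neighbourhood. Call a pair $u\in V_i$, $v\in V_j$ \emph{typical} (we allow $i=j$) if $\avg_{z\in V_{k,t}}g(u,z)g(v,z)=1\pm\eps^{1/3}$ for all $k\in N_R(i)\cap N_R(j)$ and $t\in[K]$. Apply Fact~\ref{fact:rows} to $g$ on each $V_{j,s}\times V_{k,t}$, with $f=g(u,\cdot)$. This shows that each $u$ forms an atypical pair with only $O(\sqrt\eps n)$ vertices of any given cluster. Obtain $g'$ from $g$ by setting the weight of every atypical pair to zero. Then
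\begin{align}
&g'\text{ is $\eps_0$-flat on }V_{i,s}\times V_{j,t}&&\text{for all }ij\in E(R),\label{eq:flat}\\
&\avg_{z\in V_{k,t}}g'(u,z)g'(v,z)=1\pm\eps_0&&\text{for typical }u\in V_i,\ v\in V_j\text{ and }k\in N_R(i)\cap N_R(j),\label{eq:typ}
\end{align}
where $s,t\in[K]$ are arbitrary.

\step{2}{The embedding algorithm}

There are $K$ rounds, and round $t$ embeds the vertices of colour $t$. At its start, define \emph{candidacy weights}
\[
w_t(y,v):=\ell_y(v)\prod_{x\in N_H(y),\ c(x)<t}g'(\phi(x),v)\qquad\text{for }c(y)\ge t\text{ and }v\in V_y.
\]
These are of size $O(1)$. Abort unless $w_t$ is $\eps_t$-flat on $X_{i,s}\times V_{i,s}$ for all $i\in[r]$ and $s\ge t$.

Call $(x,v)\in X_{i,t}\times V_{i,t}$ \emph{bad} if $x$ has a neighbour $y$ with $c(y)>t$ and
\[
\Big|\avg_{u\in V_y}w_t(y,u)g'(v,u)-1\Big|>\eps_{t+1}.
\]
Each $x$ lies in $O(\sqrt{\eps_t}n)$ bad pairs: for each such neighbour $y$, apply Fact~\ref{fact:rows} to $g'$ on $V_x\times V_y$ with $f=w_t(y,\cdot)$. Each $v\in V_{i,t}$ also lies in $O(\sqrt{\eps_t}n)$ bad pairs: for each $j\in N_R(i)$ and $s>t$, apply Fact~\ref{fact:rows} to $w_t$ on $X_{j,s}\times V_{j,s}$ with $f=g'(v,\cdot)$, and note that each exceptional $y$ has at most one neighbour of colour $t$.

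Hence, after setting its bad entries to zero, the restriction of $w_t$ to $X_{i,t}\times V_{i,t}$ is $O(\sqrt{\eps_t})$-flat. Independently for each $i$, let $\phi$ on $X_{i,t}$ be the random bijection that Lemma~\ref{lem:matching} provides for this matrix. This ends round $t$.

Let $\cA_t$ be the event that rounds $1,\dots,t$ are completed. On $\cA_K$ we have $w_{c(y)}(y,\phi(y))>0$ for all $y$, so $\phi$ is an embedding.

\step{3}{The local distribution of $\phi$}

Call $S\subseteq V(H)$ \emph{closed} if, with each of its vertices, it contains all neighbours of smaller colour. For such $S$ and $\psi\in\prod_{x\in S}V_x$, let
\[
\mu_S(\psi):=\prod_{x\in S}\frac{\ell_x(\psi(x))}{|V_x|}\prod_{xy\in E(H[S])}g'(\psi(x),\psi(y)).
\]
If $\phi$ agrees with $\psi$ on the vertices of $S$ of colour less than $c(x)$, where $x\in S$, then $w_{c(x)}(x,\psi(x))$ is determined by $\psi$. The product of these values over $x\in S$ is $\mu_S(\psi)\prod_{x\in S}|V_x|$. Multiplying the bounds of Lemma~\ref{lem:matching} over the rounds therefore gives
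\begin{equation}\label{eq:dom}
\prob{\cA_t\text{ and }\phi|_S=\psi}\le\big(1+O(\sqrt{\eps_t})\big)^{|S|}\mu_S(\psi)
\end{equation}
for every closed set $S$ of at most $\eps_0n$ vertices whose colours are at most $t$.

For a function $F$ on $\prod_{x\in S}V_x$, write $\mu(F):=\sum_\psi\mu_S(\psi)F(\psi)$. If $|S|=O(1)$ and $F(\psi)=\prod_{x\in S}f_x(\psi(x))$ with $0\le f_x\le O(1)$, then \eqref{eq:flat} and Fact~\ref{fact:count} give
\begin{equation}\label{eq:count}
\mu(F)=\prod_{x\in S}\mean{\ell_xf_x}\pm O(\eps_0).
\end{equation}
In particular, $\mu_S$ has total mass $1\pm O(\eps_0)$.

Let $S(y)$ be the smallest closed set containing $y$, and let $S_t(y)$ be the closed set formed by its vertices of colour at most $t$. All vertices of $S(y)$ are within distance $K$ of $y$. So $|S(y)|=O(1)$, and $S(y)$ meets $S(y')$ for only $O(1)$ vertices $y'$. Call $y$ \emph{ordinary} if $S(y)$ contains no restricted vertex. Only $O(1)$ classes $X_j$ come within distance $K$ of $X_i$, so all but $O(\eps n)$ vertices of $X_i$ are ordinary.

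The usual high moment argument turns~\eqref{eq:dom} into concentration.

\begin{claim}\label{claim}
Let $t\in[K]$, $Y\subseteq X_i$ and $B=O(1)$. For each $y\in Y$, let $F_y$ be a fixed function of $\phi|_{S_t(y)}$ with values in $[0,B]$. Then the event that $\cA_t$ holds and $|\sum_{y\in Y}F_y-\sum_{y\in Y}\mu(F_y)|>\eps_t^{1/3}n$ is negligible.
\end{claim}

\noindent\emph{Proof of claim.}
Let $k:=\lceil\eps n\rceil$ and $M:=\sum_y\mu(F_y)=O(n)$. Given $(y_1,\dots,y_k)\in Y^k$, call an index $j$ \emph{new} if $S_t(y_j)$ is disjoint from $S_t(y_1),\dots,S_t(y_{j-1})$. Let $S$ be the union of the sets $S_t(y_j)$ with $j$ new. Then $S$ is closed and $|S|=O(k)\le\eps_0n$. No edge joins two disjoint closed sets, since its end of smaller colour would lie in both. So $\mu_S$ is the product of the corresponding measures $\mu_{S_t(y_j)}$, and \eqref{eq:dom} gives
\[
\mathbb E\big[\ind_{\cA_t}F_{y_1}\cdots F_{y_k}\big]\le\prod_{j\text{ new}}\big(1+O(\sqrt{\eps_t})\big)\mu(F_{y_j})\prod_{j\text{ not new}}B.
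\]
Given $y_1,\dots,y_{j-1}$, only $O(k)$ choices of $y_j$ make $j$ not new. Summing over $y_k,\dots,y_1$ in this order, we obtain
\[
\mathbb E\Big[\ind_{\cA_t}\Big(\sum_yF_y\Big)^k\Big]\le\Big(\big(1+O(\sqrt{\eps_t})\big)M+O(k)\Big)^k\le\big(M+O(\sqrt{\eps_t}n)\big)^k.
\]
By Markov's inequality, the event that $\cA_t$ holds and $\sum_yF_y>M+\eps_t^{1/3}n/2$ has probability at most $(1-\sqrt{\eps_t})^k$, so it is negligible. For the lower tail, apply this to the functions $B-F_y$, noting that $\sum_y\mu(B-F_y)=B|Y|-M\pm O(\eps_0n)$. This proves the claim.

\step{4}{The algorithm rarely aborts}

Round $1$ does not abort: in each $X_{i,s}\times V_{i,s}$, all rows of $w_1$ have average $1$, and all but $\eps n$ of them are constant. Now let $1\le t<s\le K$ and $i\in[r]$. On the event $\cA_t$, consider the restriction $w$ of $w_{t+1}$ to $X_{i,s}\times V_{i,s}$.

A vertex $y\in X_{i,s}$ has at most one neighbour $x$ of colour $t$. If it has none, then its row did not change in round $t$. Otherwise, we use that $(x,\phi(x))$ is not bad. In both cases its row has average $1\pm\eps_{t+1}$.

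For $v,v'\in V_{i,s}$, both $w(y,v)$ and $w(y,v)w(y,v')$ are functions of $\phi|_{S_t(y)}$ of the product form in~\eqref{eq:count}. If $y$ is ordinary, then the first has $\mu$-value $1\pm O(\eps_0)$ by~\eqref{eq:flat}. By~\eqref{eq:typ}, so does the second when $v,v'$ is a typical pair. The other $O(\eps n)$ vertices $y$ have $\mu$-values $O(1)$. So by Claim~\ref{claim}, outside a negligible event,
\[
\avg_{y\in X_{i,s}}w(y,v)=1\pm O(\eps_t^{1/3})\qquad\text{and}\qquad\avg_{y\in X_{i,s}}w(y,v)w(y,v')=1\pm O(\eps_t^{1/3})
\]
for all $v$ and all typical pairs $v,v'$ in $V_{i,s}$. The first estimate controls the columns. Together the two give $\avg_y(w(y,v)-1)(w(y,v')-1)=O(\eps_t^{1/3})$ for typical pairs. Only $O(\sqrt\eps n^2)$ pairs are atypical, so Fact~\ref{fact:codeg} yields $\cut{w-1}=O(\eps_t^{1/6})$. Thus $w$ is $\eps_{t+1}$-flat. We conclude that it is negligible that the algorithm aborts at all.

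\step{5}{Checking \ref{U1}--\ref{U3}}

Let $xy\in E(H)$ with $x\in X_i$ and $y\in X_j$, and let $u\in V_i$ and $v\in V_j$. Condition on partitions that pass the test of Step~1 and satisfy $u\in V_x$ and $v\in V_y$. Put $S:=S(x)\cup S(y)$. The sum of $\mu_S(\psi)$ over all $\psi$ with $\psi(x)=u$ and $\psi(y)=v$ equals
\[
\frac{\ell_x(u)\ell_y(v)g'(u,v)}{|V_x||V_y|}
\]
times an average as in Fact~\ref{fact:count}, for the graph $H[S\sm\{x,y\}]$. In this average, $f_z$ is $\ell_z$, multiplied by $g'(u,\cdot)$ if $zx\in E(H)$ and by $g'(v,\cdot)$ if $zy\in E(H)$. The sum vanishes unless the pair $u,v$ is typical. If it is typical and $x,y$ are ordinary, then $\mean{f_z}=1\pm\eps_0$ for all $z$, by~\eqref{eq:flat} and~\eqref{eq:typ}. Hence \eqref{eq:dom} and $g'\le g$ give
\[
\prob{\cA_K,\ \phi(x)=u,\ \phi(y)=v}\le\theta\,\frac{g(u,v)}{|V_x||V_y|},
\]
where $\theta=1+O(\sqrt{\eps_K})$ if $x$ and $y$ are ordinary, and $\theta=O(1)$ otherwise.

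Now average over the partitions. As $i\ne j$, the event that $u\in V_x$ and $v\in V_y$ has probability exactly $|V_x||V_y|/(|V_i||V_j|)$. Conditioning on not aborting multiplies probabilities by at most $1+\eps$. So the final distribution satisfies
\[
\prob{\phi(x)=u,\ \phi(y)=v}\le\theta\,g(u,v)/n^2,
\]
with $\theta$ of the same form. There are $O(n)$ edges $xy$ between $X_i$ and $X_j$, and only $O(\eps n)$ of them have an end that is not ordinary. Summing over these edges proves~\ref{U1}.

The same calculation with $S=S(x)$ shows, for $x\in X_i$ and $v\in V_i$, that $\prob{\phi(x)=v}$ is at most $(1+O(\sqrt{\eps_K}))/n$ if $x$ is ordinary, and is $O(1/n)$ in any case. So the positive terms of $\sum_{x\in X_i}(\prob{\phi(x)=v}-1/n)$ add up to $O(\sqrt{\eps_K})$. The whole sum equals $1-|X_i|/n$, which is at most $\eps$ in absolute value, and \ref{U2} follows.

Finally, let $W\subseteq V_i$ and $Y\subseteq X_i$. By Theorem~\ref{thm:conc}(b), outside a negligible event we have $|W\cap V_{i,t}|/|V_{i,t}|=|W|/n\pm O(\eps)$ for all $t$. Given such partitions, \eqref{eq:count} shows that the indicator $F_y$ of $\phi(y)\in W$ has $\mu(F_y)=|W|/n\pm O(\eps_0)$ for ordinary $y$. Now Claim~\ref{claim} with $t=K$ gives~\ref{U3}.
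\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C:=\lceil2\alpha^{-2}\rceil$ and $\eta:=\alpha^3/2$. Choose $\eps$ small in terms of $\alpha$, and $n_0$ large in terms of $\alpha$ and $r$, so that Lemma~\ref{lem:uniform} applies with $\delta:=2\eps/\alpha$ in the role of $\eps$. Write $\cH=\{H_1,\dots,H_N\}$, where $N\le n/\alpha$, and $X_i^h:=X_i^{H_h}$. For $ij\in E(R)$ and $h\in[N]$, put
\[
a_{ij}^h:=\frac{e_{H_h}(X_i^h,X_j^h)+\eta n}{n^2}=O(1/n).
\]
By the assumption on the number of edges,
\begin{equation}\label{eq:budget}
\sum_{h\in[N]}a_{ij}^h\le(1-\alpha)d+\frac\eta\alpha\le d-\frac{\alpha^2}2\le d-\frac1C.
\end{equation}

\step{1}{The packing process}

We embed $H_1,\dots,H_N$ in turn. After $h$ steps we have weights $g_h(u,v)\ge0$ for $u\in V_i$, $v\in V_j$, $ij\in E(R)$, with the following property:
\begin{equation}\label{eq:inv}
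\text{if $g_h(u,v)>0$, then $uv$ is an unused edge of $G$ and }\ \frac1{g_h(u,v)}\ge d-\sum_{k\le h}a_{ij}^k .
\end{equation}
By~\eqref{eq:budget}, this implies $g_h\le C$. To begin, let $g_0(u,v):=1/d$ if $uv\in E(G)$, and $g_0(u,v):=0$ otherwise. Then $g_0$ is $(\eps/\alpha)$-flat on $V_i\times V_j$. Indeed, super-regularity deals with the rows, the columns and pairs of large sets, while the bound $|g_0-1|\le1/\alpha$ deals with small sets.

Step $h$ is as follows. If $g_{h-1}$ fails to be $\delta$-flat on some $V_i\times V_j$ with $ij\in E(R)$, we \emph{stop}: nothing more is embedded and the weights never change again. Otherwise, for $x\in X_i^h$ let $L(x)$ be the set of vertices of $V_i$ that are joined by unused edges of $G$ to all of $\phi_0(N_{H_h}(x)\cap X_0^h)$. By~\ref{L3}, at most $\eps\alpha^{-2}n$ edges at any vertex of $V_0$ have been used. So \ref{L2} gives
\[
|L(x)|\ge\alpha|V_i|-\eps\alpha^{-3}n\ge|V_i|/C.
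\]
By~\ref{L1}, at most $\delta n$ vertices of $X_i^h$ are restricted. Thus $H_h-X_0^h$, the weights $g_{h-1}$ and these lists form a $(\delta,C)$-embedding instance. Let $\phi_h$ be the random embedding given by Lemma~\ref{lem:uniform}. Together with $\phi_0$, it embeds $H_h$ into the unused edges of $G$ and maps each $X_i^h$, $i\in[r]$, onto $V_i$.

Let $q_h(u,v)$ be the probability that $\phi_h$ uses $uv$, conditioned on the first $h-1$ steps. By~\ref{U1}, we have $q_h(u,v)\le a_{ij}^h\,g_{h-1}(u,v)=O(1/n)$. Define
\begin{equation}\label{eq:update}
g_h(u,v):=\begin{cases}0&\text{if $\phi_h$ uses $uv$,}\\[2pt]\dfrac{g_{h-1}(u,v)}{1-q_h(u,v)}&\text{otherwise.}\end{cases}
\end{equation}
If $g_h(u,v)>0$, then
\[
\frac1{g_h(u,v)}=\frac{1-q_h(u,v)}{g_{h-1}(u,v)}\ge\frac1{g_{h-1}(u,v)}-a_{ij}^h,
\]
so \eqref{eq:inv} is maintained.

\step{2}{The weights stay flat}

Fix $ij\in E(R)$, and regard $D_h:=g_h-g_{h-1}$ and $M_h:=g_h-g_0$ as $V_i\times V_j$ matrices. The entries of $M_h$ are $O(1)$. By~\eqref{eq:update}, $D_h$ has expectation zero given the first $h-1$ steps. In any row or column of $D_h$, at most $C$ entries belong to pairs used by $\phi_h$, and these are $O(1)$. All other entries are $O(1/n)$. Hence
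\begin{equation}\label{eq:l1}
\text{the absolute values in each row and each column of $D_h$ sum to $O(1)$.}
\end{equation}
All of this remains true after stopping, when $D_h=0$. Since $M_k=M_{k-1}+D_k$, we have
\[
M_h^{\top}M_h=P_h+\sum_{k\le h}D_k^{\top}D_k,\qquad\text{where}\quad P_h:=\sum_{k\le h}\big(M_{k-1}^{\top}D_k+D_k^{\top}M_{k-1}\big).
\]
By~\eqref{eq:l1}, every row sum and column sum of $M_h$, and every entry of $P_h$, is a martingale in $h$ with differences $O(1)$. By Theorem~\ref{thm:conc}(a) and a union bound, with probability $1-o(1)$ all of them are at most $n^{2/3}$ in absolute value, for all $h\le N$ and $ij\in E(R)$. Suppose that this happens.

Again by~\eqref{eq:l1}, the absolute values of the entries of $D_k^\top D_k$ sum to at most $\sum_u(\sum_v|D_k(u,v)|)^2=O(n)$. So the absolute values of the entries of $M_h^\top M_h$ sum to $O(n^{8/3})+O(n^2)$, and Fact~\ref{fact:codeg} gives $\cut{M_h}^2=O(n^{-1/3})$. The rows and columns of $M_h$ have average $O(n^{-1/3})$. As $g_0$ is $(\delta/2)$-flat, every $g_h=g_0+M_h$ is $\delta$-flat.

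Therefore, with probability $1-o(1)$ the process never stops. In that case $\phi:=\phi_0\cup\phi_1\cup\dots\cup\phi_N$ is a packing of $\cH$ into $G$ that satisfies~\ref{m1}.

\step{3}{Checking \ref{m2} and \ref{m3}}

Let $(W,Y_1,\dots,Y_k)\in\cW_{set}$, with the sets $Y_j$ listed in the order in which their graphs are embedded. Put $W_0:=W$ and $W_j:=W_{j-1}\cap\phi(Y_j)$. The set $W_{j-1}$ is known before $Y_j$ is embedded. So by~\ref{U3}, the probability that $Y_j$ is embedded and
\[
|W_j|=|W_{j-1}||Y_j|/n\pm\eta n
\]
fails is at most $e^{-\sqrt n}$. If none of these $k$ estimates fails, then $|W_k|$ differs from $|W||Y_1|\cdots|Y_k|/n^k$ by at most $k(1+\eps)^k\eta n\le\alpha n$.

Let $(v,\omega)\in\cW_{ver}$ with $v\in V_i$. Put $\zeta_h:=\omega(\phi_h^{-1}(v))\in[0,1/\alpha]$, and $\zeta_h:=0$ once the process has stopped. If $H_h$ is embedded, then by~\ref{U2} the expectation of $\zeta_h$ given the first $h-1$ steps is $\omega(X_i^h)/n\pm\eta/\alpha$. These errors add up to at most $N\eta/\alpha\le\alpha n/2$. By Theorem~\ref{thm:conc}(a), the probability that $\sum_h\zeta_h$ differs from the sum of the conditional expectations by more than $\alpha n/2$ is at most $2\exp(-\alpha^5n/8)$.

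There are at most $2n^{\log n}$ testers. By a union bound, with probability $1-o(1)$ the process never stops and $\phi$ satisfies \ref{m1}, \ref{m2} and~\ref{m3}.
\end{proof}

\end{document}
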